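\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddc}{dd^c}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyl}{\omega_{\mathrm{cyl}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and cohomology on non-K\"ahler manifolds]{Entropy and cohomology for holomorphic maps of non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider holomorphic self-maps of arbitrary compact complex manifolds. When one of the dynamical degrees, defined by growth of volumes, is larger than the others, we prove that it is an eigenvalue of the action on cohomology, and we obtain exponentially precise asymptotics for the iterates of forms and of positive closed currents. This removes the K\"ahler hypothesis from the Gromov--Yomdin entropy formula for such maps.
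\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the entropy of a holomorphic map $f:X\to X$, where $X$ is a compact connected complex manifold of dimension $k$. Fix a Hermitian form $\omega$ on $X$, which need not be closed. For $0\le j\le k$, set
$$\deg_j(f)=\int_X f^*\omega^j\wedge\omega^{k-j}\qquad\text{and}\qquad d_j=\limsup_{n\to\infty}\,\deg_j(f^n)^{1/n}.$$
The dynamical degrees $d_j$ do not depend on $\omega$. Denote by $\rho(f)$ the spectral radius of $f^*$ on $H^*(X,\C)$. We ask when the topological entropy $\htop(f)$ can be read on the cohomology of $X$. The following facts are classical.

\begin{theorem}[\cite{Gro,Yom,Koz}]\label{th known}
For every holomorphic map $f:X\to X$,
$$\htop(f)=\max_j\log d_j\ \ge\ \log\rho(f).$$
If $X$ is K\"ahler, then $\htop(f)=\log\rho(f)$.
\end{theorem}

The last equality is the Gromov--Yomdin formula. Gromov also obtained it for Hopf manifolds, and it holds for automorphisms of surfaces, since positive entropy then forces $X$ to be K\"ahler \cite{Can}. It is false in general. The compact quotients of $SL_2(\C)$ carry holomorphic flows of positive entropy, see \cite{Ghy}, and a flow acts trivially on cohomology. In these examples the direction of the flow is neutral, and the largest dynamical degree occurs twice.

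\bigskip

We are interested in the opposite situation:
\begin{enumerate}[label={$(D_p)$}]
\item\label{Dp} $d_p>d_j$ for every $j\ne p$.
\end{enumerate}
On K\"ahler manifolds this is the condition of cohomological hyperbolicity, under which most of the theory has been developed. See \cite{Gue,DS10}, and \cite{LZ1,LZ2} for recent results. In that setting the $d_j$ are spectral radii because $\omega$ is closed.

Much less is known on other manifolds. Vu \cite{Vu1} constructed the equilibrium measure when $p=k$, a case in which $d_p$ is the topological degree, and he bounded the entropy and the number of periodic points for certain classes of manifolds \cite{Vu1,Vu2}. For Anosov automorphisms, the formula follows from the work of Ruelle and Sullivan \cite{RS}. To our knowledge, it has remained open whether \ref{Dp} implies the formula, and even whether it implies that $d_p$ is an algebraic number. Our main result answers both questions, for all $k$ and $p$.

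\begin{theorem}\label{th main}
Let $f$ be a holomorphic self-map of a compact complex manifold $X$, and assume that $f$ satisfies \ref{Dp}. Then:
\begin{enumerate}[label={(\alph*)}]
\item $d_p$ is an eigenvalue of $f^*$ on $H^{2p}(X,\C)$,
\item for $j\ne 2p$, the eigenvalues of $f^*$ on $H^j(X,\C)$ have modulus less than $d_p$,
\item $\htop(f)=\log\rho(f)=\log d_p$.
\end{enumerate}
\end{theorem}

Thus the Gromov--Yomdin formula can only fail when the largest dynamical degree is attained at least twice. No assumption is made on $X$, and $f$ need not be invertible.

\begin{coro}\label{coro alg}
Under \ref{Dp}, the number $d_p$ is an algebraic integer of degree at most $b_{2p}(X)$, and the Lefschetz numbers satisfy $\limsup |\mathrm{Lef}(f^n)|^{1/n}=d_p$. If two homotopic holomorphic maps each have a dominant degree, then they have the same entropy and the same index $p$.
\end{coro}

\begin{coro}\label{coro three}
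If $f$ is an automorphism of positive entropy of a compact complex threefold with $b_2\le 2$, then $d_1=d_2$.
\end{coro}

The cohomology governs more than the growth rate. Let $E\subset H^{2p}(X,\C)$ be the sum of the generalized eigenspaces of $f^*$ for the eigenvalues of modulus $d_p$. We write $\{T\}$ for the class of a closed current $T$, and $\|T\|$ for the mass of a positive current.

\begin{theorem}\label{th currents}
Assume that $f$ satisfies \ref{Dp}. There exist constants $C>0$ and $\theta<d_p$, a linear map $\Psi$ from smooth forms onto $E$, and a linear map $\Phi$ from $E$ to closed $(p,p)$-currents with $\{\Phi c\}=c$, which have the following properties.
\begin{enumerate}[label={(\alph*)}]
\item For all smooth forms $\alpha,\beta$ of complementary degrees and all $n\ge0$,
$$\big|\big\langle f^{n*}\alpha-\Phi(f^{n*}\Psi\alpha),\beta\big\rangle\big|\le C\theta^n\|\alpha\|_{C^1}\|\beta\|_{C^1}.$$
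\item For every positive closed current $T$ of bidimension $(p,p)$, every smooth $2p$-form $\alpha$ and all $n\ge 0$,
$$\big|\langle f^n_*T,\alpha\rangle-\langle\{T\},f^{n*}\Psi\alpha\rangle\big|\le C\theta^n\|T\|\,\|\alpha\|_{C^1}.$$
\item There is a non-zero positive closed current $T$ of bidimension $(p,p)$ with $f_*T=d_pT$. Any such current has a non-zero cohomology class, and two of them with the same class are equal.
\end{enumerate}
\end{theorem}

The difficulty is that a positive closed current on a non-K\"ahler manifold may be exact. It is a familiar fact, which goes back to Bedford and Smillie \cite{BS}, that boundary terms become negligible under iteration when the neighbouring degrees are small. This produces closed eigencurrents, but says nothing about their classes. In bidegree $(1,1)$ one can test a current against a Gauduchon metric. There is no such tool in intermediate bidegrees.

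We show instead that in $f^{(a+b)*}=f^{a*}\circ f^{b*}$ one may insert, between the two factors, a projection onto cohomology. The error is an integral against a kernel which is singular along the diagonal. Kernels of this kind, and estimates with a logarithmic loss, were used by Dinh and Sibony on K\"ahler manifolds \cite{DS04,DS10}, where the resulting masses are computed in cohomology. Here we bound them by a Chern--Levine--Nirenberg inequality for forms which are not closed, in the spirit of Hermitian pluripotential theory \cite{DK}. The point is that integration by parts never lowers the number of factors $f^{n*}\omega$ in an integral, so that the dominant degree cannot reappear in the error.

\bigskip

The plan is the following. Section \ref{sec prelim} recalls the homotopy formula and introduces the forms which control its kernel. The estimate for a composition is established in Section \ref{sec cut}. Theorem \ref{th main} and its corollaries are proved in Section \ref{sec main}, and Theorem \ref{th currents} in Section \ref{sec currents}. The last section contains examples and questions.

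\section{Preliminary}\label{sec prelim}

Positivity of currents is understood in the strong sense, see \cite[Chapter III]{Dem}, and $\ddc=\frac i\pi\partial\bar\partial$. A form $\alpha$ is identified with the current $\langle\alpha,\beta\rangle=\int\beta\wedge\alpha$. The value of the constant $C$ may change from line to line.

\subsection{Degrees}

Let $g:X\to X$ be holomorphic, and let $s_1\ge\dots\ge s_k$ be the singular values of its complex differential. The density of $g^*\omega^j\wedge\omega^{k-j}$ is comparable to $(s_1\cdots s_j)^2$, with constants depending only on $k$. The maximum of these numbers over $j$ is the norm of $Dg$ on the real exterior algebra. Hence the first equality in Theorem \ref{th known} is Kozlovski's integral formula for $C^\infty$ maps \cite{Koz}.

If $\alpha$ has bidegree $(j,j')$, then $|g^*\alpha|\le C\|\alpha\|_\infty(s_1\cdots s_j)(s_1\cdots s_{j'})$, so
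\begin{equation}\label{eq L1}
\|g^*\alpha\|_{L^1}\le C\|\alpha\|_\infty\big(\deg_j(g)\deg_{j'}(g)\big)^{1/2}.
\end{equation}

\subsection{The Cauchy--Schwarz inequality}

\begin{lemma}\label{lem CS}
Let $S$ be a positive current of bidimension $(n,n)$ on a complex manifold, and let $W$ be a compact set. For $1\le i\le q$, let $\pi_i$ be a holomorphic map from a neighbourhood of $W$ to a Hermitian manifold $Z_i$, and let $\tau_i$ be the pull-back of the Hermitian form. Put $\pi=(\pi_1,\dots,\pi_q)$. Let $Q$ be a continuous form of norm at most $1$ on $\prod Z_i$, of bidegree $(a_i,b_i)$ in the factor $Z_i$, where $\sum a_i=\sum b_i=n$. Then the mass of $S\wedge\pi^*Q$ on $W$ is at most
$$C\Big(\int_WS\wedge\bigwedge_i\tau_i^{a_i}\Big)^{1/2}\Big(\int_WS\wedge\bigwedge_i\tau_i^{b_i}\Big)^{1/2},$$
where $C$ depends only on the dimensions.
\end{lemma}

\begin{proof}
Expand $Q$ in measurable unitary coframes of the $Z_i$. Then $\pi^*Q$ is a sum of a bounded number of terms $\phi\,\xi\wedge\overline{\xi'}$ with $|\phi|\le C$. Here $\xi$ (resp.\ $\xi'$) is a product of $(1,0)$-forms, of which $a_i$ (resp.\ $b_i$) come from the coframe of $Z_i$. The sesquilinear map $(\xi,\xi')\mapsto i^{n^2}S\wedge\xi\wedge\overline{\xi'}$ is semi-positive, and $i^{n^2}S\wedge\xi\wedge\bar\xi\le CS\wedge\bigwedge\tau_i^{a_i}$. The same holds for $\xi'$ with the exponents $b_i$, and the lemma follows.
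\end{proof}

\subsection{The homotopy formula}

Put $H=H^*(X,\C)$. Choose homogeneous closed smooth forms $h_i$ whose classes are a basis of $H$, and closed smooth forms $h'_i$ of complementary degrees with $\int h'_i\wedge h_j=\delta_{ij}$. Define a linear map $I$ from $H$ to closed forms, and a linear map $P$ from currents to $H$, by
$$I\{h_i\}=h_i,\qquad P\alpha=\sum_i\langle\alpha,h'_i\rangle\{h_i\}.$$
If $\alpha$ is closed, then $P\alpha=\{\alpha\}$. The form $\Theta=\sum h_i(x)\wedge h'_i(y)$ on $X\times X$ is the kernel of $IP$. By the K\"unneth formula, it is cohomologous to the current of integration on the diagonal $\Delta$.

We recall a standard construction. Let $\widetilde Y$ be the real oriented blow-up of $X\times X$ along $\Delta$. In a chart of $X$, with $v=y-x$, it is parametrized near its boundary by $(x,|v|,v/|v|)$.

\begin{prop}\label{prop homotopy}
There is a smooth $(2k-1)$-form $K$ on $\widetilde Y$ such that, for a suitable choice of signs depending on the degree, the operator $G\alpha(x)=\pm\int_{y\in X}K(x,y)\wedge\alpha(y)$ preserves smooth forms and satisfies
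$$\alpha-IP\alpha=dG\alpha+Gd\alpha.$$
\end{prop}

\begin{proof}
Identify a neighbourhood of $\Delta$ with its normal bundle. Let $\psi$ be the global angular form, and let $\varrho$ be a radial function with compact support, equal to $-1$ near $\Delta$. By \cite[\S 12]{BT}, the form $d(\varrho\psi)$ on the complement of $\Delta$ extends to a smooth closed form $\Theta_0$ which is Poincar\'e dual to $\Delta$. Write $\Theta-\Theta_0=dK_0$ with $K_0$ smooth, and put $K=\varrho\psi+K_0$. By Stokes' formula, $dK=\Theta-[\Delta]$ as currents on $X\times X$. Testing this identity on $\beta(x)\wedge\alpha(y)$ gives the homotopy formula. Finally, $G\alpha$ is smooth because the first projection $\widetilde Y\to X$ is a smooth fibre bundle with compact fibres.
\end{proof}

The form $K$ is bounded for the metric $|dx|^2+|dv|^2/|v|^2$, because the differentials of $x$, $|v|$ and $v/|v|$ are. In particular, for the product metric,
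\begin{equation}\label{eq K}
|K(x,y)|\le C\,\dist(x,y)^{1-2k}.
\end{equation}

\subsection{A metric on the complement of the diagonal}

Let $\tilde\omega=\omega(x)+\omega(y)$. On the complex blow-up of $X\times X$ along $\Delta$, let $\varphi\le0$ be the logarithm of the norm of the section defining the exceptional divisor. We have $\varphi=\log\dist(x,y)+O(1)$. For a suitable choice of the norm and a large constant $A\ge1$, the form $\hat\omega=A\tilde\omega+\ddc\varphi$ extends from the complement of $\Delta$ to a Hermitian form on the blow-up, see \cite[Chapter VII, \S 12]{Dem}. Set
$$\cyl=\hat\omega+d\varphi\wedge d^c\varphi\qquad\text{on }(X\times X)\setminus\Delta.$$
In blow-up coordinates $v=t(1,\zeta)$, the form $\hat\omega$ is comparable to $|dx|^2+|dt|^2+|d\zeta|^2$, and $\partial\varphi-dt/(2t)$ is smooth. So $\cyl$ is comparable to $|dx|^2+|dt/t|^2+|d\zeta|^2$, that is, to $|dx|^2+|dv|^2/|v|^2$. Therefore \emph{$K$ is bounded with respect to $\cyl$}.

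\begin{lemma}\label{lem potential}
Let $L\ge1$ and $B=A(L+2)^2$. There is a smooth function $u$ on $X\times X$, with $|u|\le B$, such that $B\tilde\omega+\ddc u\ge0$ everywhere and $B\tilde\omega+\ddc u\ge\cyl$ on $\{\varphi\ge-L\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function on $(-\infty,0]$ which vanishes on $(-\infty,-L-2]$, with $0\le\chi''\le1$ everywhere and $\chi''=1$ on $[-L-1,0]$. Then $0\le\chi\le(L+2)^2$ and $0\le\chi'\le L+2$, and $\chi'\ge1$ on $[-L,0]$. The function $u=\chi(\varphi)$ is smooth, and
\[B\tilde\omega+\ddc u=\big(B-A\chi'(\varphi)\big)\tilde\omega+\chi'(\varphi)\,\hat\omega+\chi''(\varphi)\,d\varphi\wedge d^c\varphi.\qedhere\]
\end{proof}

\section{Cutting a composition along the diagonal}\label{sec cut}

\subsection{A Chern--Levine--Nirenberg inequality}

Let $Y$ be a compact complex manifold and let $\pi=(\pi_1,\dots,\pi_4):Y\to X^4$ be holomorphic. Put $\sigma_i=\pi_i^*\omega$ and $\sigma=\sigma_1+\dots+\sigma_4$. For a multi-index $r=(r_1,\dots,r_4)$, put $\sigma^{(r)}=\sigma_1^{r_1}\wedge\dots\wedge\sigma_4^{r_4}$.

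\begin{lemma}\label{lem CLN}
Let $R$ be a positive closed current of bidimension $(n,n)$ on $Y$. Let $u$ be a smooth function such that $|u|\le1$ and $\nu:=\sigma+\ddc u\ge0$. If $|r|+l=n$, then
$$\int_YR\wedge\sigma^{(r)}\wedge\nu^l\le C\int_YR\wedge\sigma^{(r)}\wedge\sigma^l,$$
where $C$ depends only on $(X,\omega)$ and $n$.
\end{lemma}

\begin{rmk}
Two features matter: the constant does not depend on $\pi$, and the factor $\sigma^{(r)}$ is still present on the right-hand side.
\end{rmk}

\begin{proof}
Let $\mathcal I_r$ be the space of smooth forms on $X^4$ which are sums of forms whose bidegree $(a_i,b_i)$ in the $i$-th factor satisfies $a_i\ge r_i$ and $b_i\ge r_i$ for all $i$. It is an ideal, it is stable under $\partial$ and $\bar\partial$, and $\sigma^{(r)}$ is the pull-back of one of its elements. Suppose that $Q\in\mathcal I_r$ has total bidegree $(|r|+e,|r|+e)$, and that $S$ is a positive current of that bidimension. If $a_i\ge r_i$ for all $i$ and $|a|=|r|+e$, then $S\wedge\sigma^{(a)}\le S\wedge\sigma^{(r)}\wedge\sigma^e$. Hence Lemma \ref{lem CS} gives
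\begin{equation}\label{eq ideal}
\Big|\int u\,S\wedge\pi^*Q\Big|\le C\|Q\|_\infty\int S\wedge\sigma^{(r)}\wedge\sigma^e.
\end{equation}

We argue by induction on $l$, for all $r$ simultaneously. The case $l=0$ is trivial. Let $l\ge1$. Since $R$ is closed,
\begin{equation}\label{eq parts}
\int R\wedge\sigma^{(r)}\wedge\nu^l=\int R\wedge\sigma^{(r)}\wedge\sigma\wedge\nu^{l-1}+\int u\,R\wedge\ddc\big(\sigma^{(r)}\wedge\nu^{l-1}\big).
\end{equation}
We have $\partial\nu=\partial\sigma$, $\bar\partial\nu=\bar\partial\sigma$ and $\ddc\nu=\ddc\sigma$, and these are pull-backs of fixed forms on $X^4$. By the Leibniz rule,
$$\ddc\big(\sigma^{(r)}\wedge\nu^{l-1}\big)=\sum_{e=1}^{\min(3,l)}\pi^*Q_e\wedge\nu^{l-e},$$
where $Q_e\in\mathcal I_r$ has bidegree $(|r|+e,|r|+e)$ and depends only on $\omega$, $r$ and $l$. We apply \eqref{eq ideal} to $S=R\wedge\nu^{l-e}$. Together with \eqref{eq parts}, this gives
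$$\int R\wedge\sigma^{(r)}\wedge\nu^l\le C\sum_{e=1}^{\min(3,l)}\int R\wedge\sigma^{(r)}\wedge\sigma^e\wedge\nu^{l-e}.$$
It remains to expand $\sigma^e$ and to apply the induction hypothesis to each monomial.
\end{proof}

\subsection{Estimate of the homotopy operator}

Let $g,g':X\to X$ be holomorphic maps whose differentials are bounded by $\Lambda\ge1$. Let $T$ be a positive closed current of bidimension $(m,m)$ on $X$. For integers $r,s\ge0$, put
$$U_r=\sum_{0\le i\le m-r}\int T\wedge g^*\omega^i\wedge\omega^{m-i},\qquad V_s=\sum_{s\le j\le k}\deg_j(g').$$

\begin{prop}\label{prop estimate}
Let $\gamma$ and $\gamma'$ be smooth forms on $X$, bounded by $1$, of bidegrees $(r,r')$ and $(s,s')$, with $r+r'+s+s'=2m+1$. For every $L\ge1$,
$$\big|\big\langle T,\gamma\wedge g^*G(g'^*\gamma')\big\rangle\big|\le CL^{4k}\,(U_rV_s)^{1/2}(U_{r'}V_{s'})^{1/2}+C\Lambda^{4k}e^{-L}\|T\|,$$
where $C$ does not depend on $g$, $g'$, $T$, $\gamma$, $\gamma'$ or $L$.
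\end{prop}

\begin{proof}
Let $Y=X\times X$ and $\Gamma(x,y)=(g(x),y)$. Let $R$ be the pull-back of $T$ by the first projection. It is positive and closed, of bidimension $(n,n)$ with $n=m+k$. By the definition of $G$ and Fubini's theorem, which applies thanks to \eqref{eq K}, the quantity to be estimated is the modulus of
\begin{equation}\label{eq integral}
\int_YR\wedge\gamma(x)\wedge(g'^*\gamma')(y)\wedge\Gamma^*K.
\end{equation}
Put $W=\{\varphi\circ\Gamma\ge-L\}$. Outside $W$ we have $\dist(g(x),y)\le Ce^{-L}$. By \eqref{eq K}, the form integrated against $R$ has norm at most $C\Lambda^{4k}\dist(g(x),y)^{1-2k}$. Integrating first in $y$, we see that $Y\setminus W$ contributes at most $C\Lambda^{4k}e^{-L}\|T\|$.

To treat $W$, consider the forms
$$\sigma_1=\omega(x),\qquad\sigma_2=(g^*\omega)(x),\qquad\sigma_3=\omega(y),\qquad\sigma_4=(g'^*\omega)(y),$$
and their sum $\sigma$. Take $B$ and $u$ from Lemma \ref{lem potential}, and put $\nu=\sigma+\ddc(B^{-1}u\circ\Gamma)$. Since $\Gamma^*\tilde\omega=\sigma_2+\sigma_3$, we have $\nu\ge0$ on $Y$ and $\Gamma^*\cyl\le B\nu$ on $W$.

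Only the component of $K$ of bidegree $(n-r-s,n-r'-s')$ contributes to \eqref{eq integral}, so we may assume that these two integers are non-negative. We apply Lemma \ref{lem CS} to the three maps $(x,y)\mapsto x$, $(x,y)\mapsto g'(y)$ and $\Gamma$, the target of the last one being the complement of $\Delta$ with the metric $\cyl$. As $K$ is bounded for this metric, $W$ contributes at most
$$CB^{2k}J(r,s)^{1/2}J(r',s')^{1/2},\qquad\text{where}\quad J(r,s)=\int_YR\wedge\sigma_1^r\wedge\sigma_4^s\wedge\nu^{n-r-s}.$$
By Lemma \ref{lem CLN},
$$J(r,s)\le C\int_YR\wedge\sigma_1^r\wedge\sigma_4^s\wedge\sigma^{n-r-s}.$$
Expand the power of $\sigma$. The only monomials which can give a non-zero integral are $\sigma_1^{m-i}\wedge\sigma_2^i\wedge\sigma_3^{k-j}\wedge\sigma_4^j$, with $m-i\ge r$ and $j\ge s$. For each of them the variables separate, and the integral equals $\big(\int T\wedge g^*\omega^i\wedge\omega^{m-i}\big)\deg_j(g')$. Hence $J(r,s)\le CU_rV_s$, and likewise for $(r',s')$. We conclude because $B^{2k}\le CL^{4k}$.
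\end{proof}

\subsection{Application to the iterates}

From now on $f$ satisfies \ref{Dp}, and we put $\lambda=d_p$. Note that $\lambda\ge d_0=1$. We denote by $F$ the operator $f^*$ on smooth forms.

\begin{prop}\label{prop cut}
There exist $C>0$ and $\theta_0<\lambda$ with the following properties.
\begin{enumerate}[label={(\alph*)}]
\item If $a,b\ge1$ and $b/3\le a\le3b$, then for all smooth forms $\alpha,\beta$ of complementary degrees,
$$\big|\big\langle F^{a+b}\alpha-F^aIPF^b\alpha,\beta\big\rangle\big|\le C\theta_0^{a+b}\|\alpha\|_{C^1}\|\beta\|_{C^1}.$$
\item If $T$ is a positive closed current of bidimension $(p,p)$, $\alpha$ is a smooth $2p$-form and $N\ge1$, then
$$\big|\big\langle T,F^N\alpha-IPF^N\alpha\big\rangle\big|\le C\theta_0^N\|T\|\,\|\alpha\|_{C^1}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\delta$, then $\mu$, then $\theta_0$, so that
$$\max_{j\ne p}d_j<\delta<\lambda<\mu,\qquad\max\big(\tfrac12,\ \mu^{7/8}\delta^{1/8}\big)<\theta_0<\lambda.$$
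We have $\deg_j(f^n)\le C\mu^n$ for all $j$, and $\deg_j(f^n)\le C\delta^n$ for $j\ne p$. Let $\Lambda_0\ge2$ be a bound for $\|Df\|$. In both parts we use Proposition \ref{prop estimate} with $\Lambda=\Lambda_0^N$ and $L=N\log(2\Lambda_0^{4k})$, so that $\Lambda^{4k}e^{-L}=2^{-N}$. We normalize $\alpha$, $\beta$ and $T$ to have norm $1$.

(a) Put $N=a+b$. By Proposition \ref{prop homotopy} and Stokes' formula,
$$\big\langle F^N\alpha-F^aIPF^b\alpha,\beta\big\rangle=\pm\int d\beta\wedge F^aGF^b\alpha+\int\beta\wedge F^aGF^b\,d\alpha.$$
After splitting into bidegrees, each term is of the type considered in Proposition \ref{prop estimate}, with $T=[X]$, $m=k$, $g=f^a$ and $g'=f^b$. Since $r+r'+s+s'=2k+1$, one of the sums $r+s$ and $r'+s'$ is at least $k+1$, say the first. Then $k-r<p$ or $s>p$. In the first case the degree $\deg_p$ does not occur in $U_r$, so $U_r\le C\delta^a$. In the second case $V_s\le C\delta^b$. As $a,b\ge N/4$, we get in both cases
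$$U_rV_s\le C\mu^{3N/4}\delta^{N/4},\qquad U_{r'}V_{s'}\le C\mu^N.$$
So each term is at most $CN^{4k}(\mu^{7/8}\delta^{1/8})^N+C2^{-N}\le C\theta_0^N$.

(b) Since $T$ is closed, $\langle T,F^N\alpha-IPF^N\alpha\rangle=\langle T,GF^Nd\alpha\rangle$. We apply Proposition \ref{prop estimate} with $m=p$, $g=\id$, $g'=f^N$ and $\gamma=1$. Here $U_0\le C$ and $s+s'=2p+1$, so one of $s,s'$ is larger than $p$. This gives the bound $CN^{4k}(\mu\delta)^{N/2}+C2^{-N}\le C\theta_0^N$.
\end{proof}

\section{Proof of Theorem \ref{th main}}\label{sec main}

Let $M$ be the action of $f^*$ on $H$, so that $PF^nI=M^n$. By Theorem \ref{th known}, $\rho(f)\le\lambda$. In this section $E$ denotes the sum of the generalized eigenspaces of $M$, in all degrees, for the eigenvalues of modulus $\lambda$. At this stage it could be zero. Let $\Pi:H\to E$ be the spectral projection. On $E$, the operator $M$ is invertible, and $\lambda^{-n}\|M^n\|$ is bounded by a polynomial in $|n|$ for $n\in\Z$. On $\ker\Pi$, its spectral radius is less than $\lambda$.

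We give smooth forms the $C^1$ norm and currents of order at most one the dual norm. Operators are measured with the corresponding operator norms. A sequence is called \textbf{negligible} if it is $O(\theta^n)$ for some $\theta<\lambda$. By \eqref{eq L1},
\begin{equation}\label{eq growth}
\|F^n\|=O(\mu^n)\qquad\text{for every }\mu>\lambda.
\end{equation}
Moreover, by \eqref{eq L1} and \ref{Dp},
\begin{equation}\label{eq other}
\text{the restriction of }F^n\text{ to forms of any bidegree other than }(p,p)\text{ is negligible.}
\end{equation}

\begin{prop}\label{prop rank}
The limits
$$\Psi=\lim_{n\to\infty}M^{-n}\Pi PF^n\qquad\text{and}\qquad\Phi=\lim_{n\to\infty}F^nI(M|_E)^{-n}$$
exist, and the sequences $PF^n-M^n\Psi$ and $F^n-\Phi M^n\Psi$ are negligible.
\end{prop}

\begin{proof}
Compose the estimate of Proposition \ref{prop cut}(a) with $P$ on the left, or with $I$ on the right. For $n\ge1$ and $4n/3\le N\le4n$, we obtain
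\begin{equation}\label{eq step}
\|PF^N-M^{N-n}PF^n\|\le C\theta_0^N,\qquad\|F^NI-F^nIM^{N-n}\|\le C\theta_0^N.
\end{equation}
Put $\Psi_n=M^{-n}\Pi PF^n$, and fix $\kappa$ with $\theta_0/\lambda<\kappa<1$. The first inequality gives $\|\Psi_N-\Psi_n\|\le C\kappa^n$ in the same range. Comparing both $\Psi_n$ and $\Psi_{n+1}$ with $\Psi_{3n}$, we get $\|\Psi_{n+1}-\Psi_n\|\le C\kappa^n$. So $\Psi_n$ converges exponentially fast to a limit $\Psi$, and $\Pi PF^n-M^n\Psi=M^n(\Psi_n-\Psi)$ is negligible.

For the complementary part, take $n=\lfloor N/2\rfloor$ in \eqref{eq step}. Then
$$(1-\Pi)PF^N=M^{N-n}(1-\Pi)PF^n+O(\theta_0^N).$$
This is negligible, because $M$ has spectral radius less than $\lambda$ on $\ker\Pi$, while $\mu$ in \eqref{eq growth} can be taken as close to $\lambda$ as we wish. Hence $PF^n-M^n\Psi$ is negligible.

The same two arguments, applied to the second inequality in \eqref{eq step}, show that $\Phi$ exists and that $F^nI-\Phi M^n\Pi$ is negligible. Finally, let $a=\lfloor n/2\rfloor$ and $b=n-a$. By Proposition \ref{prop cut}(a), there is $\theta<\lambda$ such that
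$$F^n=\big(\Phi M^a\Pi+O(\theta^a)\big)\big(M^b\Psi+O(\theta^b)\big)+O(\theta_0^n).$$
The right-hand side is $\Phi M^n\Psi$ up to a negligible sequence.
\end{proof}

If $\alpha$ is closed, then $PF^n\alpha=M^n\{\alpha\}$, so
\begin{equation}\label{eq Psi}
\Psi\alpha=\Pi\{\alpha\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th main}]
Put $a_n=\deg_p(f^n)$. By Proposition \ref{prop rank},
$$a_n=\big\langle\Phi M^n\Psi\omega^p,\omega^{k-p}\big\rangle+\varepsilon_n,$$
where $(\varepsilon_n)$ is negligible. Therefore, for $|z|<1/\lambda$,
\begin{equation}\label{eq series}
Z(z):=\sum_{n\ge0}a_nz^n=\big\langle\Phi(1-zM|_E)^{-1}\Psi\omega^p,\omega^{k-p}\big\rangle+\sum_{n\ge0}\varepsilon_nz^n,
\end{equation}
and the last series converges on a disc of radius larger than $1/\lambda$. The coefficients of $Z$ are non-negative, and its radius of convergence is $1/\lambda$ by the definition of $d_p$. By Pringsheim's theorem, $Z$ is singular at the point $1/\lambda$. In view of \eqref{eq series}, this is possible only if $\lambda$ is an eigenvalue of $M|_E$.

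By \eqref{eq other}, the map $\Psi$ vanishes on forms of degree $j\ne2p$. By \eqref{eq Psi}, the projection $\Pi$ then vanishes on $H^j(X,\C)$. This proves (b) and shows that $E\subset H^{2p}(X,\C)$, which completes the proof of (a). Point (c) now follows from Theorem \ref{th known}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro alg}]
The action of $f^*$ on $H^{2p}(X,\C)$ preserves the integral lattice, which gives the first assertion. Since $E$ lies in even degree, $\mathrm{Lef}(f^n)$ is the trace of $M^n$ on $E$ up to a negligible sequence. The eigenvalues of $\lambda^{-n}M^n|_E$ tend simultaneously to $1$ along a subsequence, so $\limsup\lambda^{-n}|\mathrm{Lef}(f^n)|=\dim E\ge1$. Lastly, Theorem \ref{th main} expresses both $p$ and $d_p$ in terms of the action on cohomology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro three}]
We have $d_0=d_3=1$ and $\max(d_1,d_2)>1$. If $d_1\ne d_2$, then Theorem \ref{th main} applies, and the spectral radii of $f^*$ on $H^2$ and $H^4$ are different. But the action on $H^2$ is given by an element of $GL_{b_2}(\Z)$ with $b_2\le2$, and such a matrix has the same spectral radius as its inverse. By Poincar\'e duality the two radii are equal, a contradiction.
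\end{proof}

\section{Proof of Theorem \ref{th currents}}\label{sec currents}

\begin{proof}[Proof of Theorem \ref{th currents}]
We take the maps $\Phi$ and $\Psi$ of Proposition \ref{prop rank}. By \eqref{eq Psi}, the image of $\Psi$ is $E$. For $c\in E$, the current $\Phi c$ is the limit of the closed forms $F^nIM^{-n}c$, all of class $c$. So it is closed and $\{\Phi c\}=c$. By \eqref{eq other}, the components of these forms in bidegrees other than $(p,p)$ tend to zero, so $\Phi c$ has bidegree $(p,p)$.

Point (a) says that $F^n-\Phi M^n\Psi$ is negligible. Point (b) follows from Proposition \ref{prop cut}(b) and the fact that $PF^n-M^n\Psi$ is negligible.

We turn to (c). For $0<z<1/\lambda$, the current
$$T_z=\frac1{Z(z)}\sum_{n\ge0}z^nf^n_*(\omega^{k-p})$$
is positive, of bidimension $(p,p)$, and $\langle T_z,\omega^p\rangle=1$. By \eqref{eq series}, the singularity of $Z$ at $1/\lambda$ is a pole, so $Z(z)\to+\infty$ as $z$ increases to $1/\lambda$. Let $T$ be a cluster value of $T_z$. It is positive and non-zero. From $zf_*T_z=T_z-Z(z)^{-1}\omega^{k-p}$, we get $f_*T=\lambda T$. If $\eta$ is a smooth form of degree $2p-1$, then
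$$\big\langle f^n_*(\omega^{k-p}),d\eta\big\rangle=\pm\int d(\omega^{k-p})\wedge F^n\eta$$
is negligible by \eqref{eq other}. Hence $\langle T_z,d\eta\rangle\to0$, and $T$ is closed.

Now let $T$ be any positive closed current of bidimension $(p,p)$ with $f_*T=\lambda T$. Point (b) reads
$$\lambda^n\big|\langle T,\alpha\rangle-\langle\{T\},\Psi\alpha\rangle\big|=O(\theta^n).$$
Thus $\langle T,\alpha\rangle=\langle\{T\},\Psi\alpha\rangle$ for every $\alpha$. So $T$ is determined by its class, and it is zero if its class is zero.
\end{proof}

\section{Further remarks}

\subsection{Hypothesis for Theorem \ref{th main}}

The strict inequalities in \ref{Dp} cannot be replaced by weak ones. Let $X=\Gamma\backslash SL_2(\C)$, where $\Gamma$ is a cocompact lattice, and let $f$ be the right translation by $\mathrm{diag}(t,t^{-1})$ with $t>1$. In a left-invariant frame, the differential of $f$ is a constant matrix with eigenvalues $t^2$, $1$ and $t^{-2}$. So $d_1=d_2=t^4$, which can be any real number larger than $1$. On the other hand $\rho(f)=1$, because $f$ is isotopic to the identity.

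\subsection{The other degrees}

On a K\"ahler manifold every dynamical degree is an eigenvalue on cohomology. In our setting this can fail for the non-dominant ones, even under \ref{Dp}.

Give $\C^2\times\C$ the group law $(v,z)(v',z')=(v+v',z+z'+\det(v,v'))$, and let $X$ be its left quotient by $\Z[i]^3$, a manifold of Iwasawa type. The holomorphic form $\vartheta=dz-v_1dv_2+v_2dv_1$ descends to $X$, and $d\vartheta=-2\,dv_1\wedge dv_2$. So $X$ is not K\"ahler. An integer $2\times2$ matrix $D$ defines a map $f(v,z)=(Dv,\det(D)z)$, which acts on the coframe $(dv_1,dv_2,\vartheta)$ by the constant matrix $D\oplus\det D$.

For $D=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, the eigenvalues of this matrix are $2+\sqrt2$, $2$ and $2-\sqrt2$. So $f$ satisfies \ref{Dp} with $p=2$.

For $D=2\,\id$, the map satisfies \ref{Dp} with $p=3$, and $d_1=16$. The cohomology of $X$ is computed by invariant forms \cite{Nom}. Up to scalars, the only invariant $2$-form with eigenvalue $16$ is $\vartheta\wedge\bar\vartheta$, and it is not closed. Hence $d_1$ is not an eigenvalue on $H^2(X,\C)$. The elliptic curve $\{v=0\}$ gives a positive closed current with $f_*T=d_1T$, which must therefore be exact. So Theorem \ref{th currents}(c) is also specific to the dominant degree.

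\subsection{Around Theorem \ref{th currents}}

Our arguments do not determine the dimension of $E$, and they say nothing about the number of measures of maximal entropy.

\begin{question}
Under \ref{Dp}, is the number of ergodic measures of maximal entropy at most $\dim E$?
\end{question}

When the largest degree is attained twice, the formula may hold or fail. In the example on $\Gamma\backslash SL_2(\C)$, every invariant measure has a zero Lyapunov exponent.

\begin{question}
If $\htop(f)>\log\rho(f)$, does $f$ have a measure of maximal entropy with a zero Lyapunov exponent?
\end{question}

\end{document}
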